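\documentclass[aps,pre,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title{Logarithmic domain growth and intermittent neck rupture in a coarsening glass:
two-sided bounds and the low-temperature limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the coarsening of the gel-like structure produced by a deep quench of a glass-forming liquid into its liquid-gas coexistence region. The glass is described as a network of slender strands that flow under surface tension and break at their necks. For any network topology, and without a scaling hypothesis, we prove that the domain size $L(t)$ is asymptotically at most $(1-\phi)\gamma J(t)/\phi$, and on average at least half of this value. Here $\phi$ is the volume fraction, $\gamma$ the surface tension and $J$ the creep compliance of the bulk glass. If the viscosity grows linearly with age, $L$ therefore lies between multiples of $\ln t/\ln\ln t$ and $\ln t$ at all late times, uniformly in system size. For networks with fixed junctions we also solve the low-temperature limit exactly. Each strand stays frozen until it breaks, with an explicit activation barrier, and $L$ becomes a function of $T\ln t$. Within the slender-strand description, these results turn the logarithmic growth seen in simulations into a derived law with a known amplitude.
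\end{abstract}

\maketitle

\section{Introduction}

Growth laws for phase separating systems are usually obtained by assuming that a single length describes the pattern~\cite{bray}. For a bicontinuous viscous liquid this gives Siggia's linear law~\cite{siggia}. Results that avoid the scaling assumption are much scarcer. The method of Kohn and Otto~\cite{ko} gives time-averaged upper bounds on the domain size, and has been extended to mixtures of two Newtonian liquids~\cite{bos}. Lower bounds must exclude stationary patterns, and are known mainly for reduced models such as mean-field Ostwald ripening~\cite{conlon}.

Less is understood when the dense phase is a glass, as in colloidal gels~\cite{lu}. Testard, Berthier and Kob~\cite{letter,tbk} simulated deep quenches of a Lennard-Jones glass-former. They found a network under tension that coarsens through the intermittent breaking of thin necks. Its domain size grows roughly logarithmically, and stops growing only as $T\to0$. They suggested that the barriers for breaking increase with time, as in disordered magnets~\cite{hh}. The logarithm was inferred from a few decades of data, and neither its amplitude nor the barriers were calculated.

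Later simulations characterized the intermittent events~\cite{cb} and identified a $t^{1/2}$ regime of network coarsening controlled by mechanical relaxation~\cite{tt}. The closest theory known to us is that of Ref.~\cite{sym}. It treats a symmetric glassy mixture by a Cahn-Hilliard equation with aging kinetics, and obtains slow power laws or logarithmic growth from a scaling analysis. That argument assumes a single length and involves neither tension nor necks. Necking has been studied separately in gel strands~\cite{doorn,thijssen} and glassy filaments~\cite{hoyle}. To our knowledge, no growth law has been derived from it.

Here we derive such a law for a network of slender strands. The obstacle is that the tension in a strand depends on the whole network and on all earlier ruptures. We avoid computing it, by finding inequalities that hold for every tension history. They bound the domain size from both sides, for a class of nonlinear flow laws that includes thermally activated flow. They also lead to an exact solution at low temperature. All results concern the continuum model defined below, not the Lennard-Jones system itself.

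Section~\ref{model} introduces the model and Sec.~\ref{overview} states the results. We analyze one strand in Sec.~\ref{strand}, obtain the growth law in Sec.~\ref{temporal}, and treat low temperatures in Sec.~\ref{lowT}. Section~\ref{robust} examines the assumptions and Sec.~\ref{conclusion} concludes.

\section{Model and control parameters}
\label{model}

We describe in turn the mechanics of the network, the rheology of the glass and the measure of domain size.

\subsection{A network of strands}

The glass is incompressible and fills a fraction $\phi$ of a periodic box of fixed size. The gas exerts no stress and inertia is neglected. As in Scherer's theory of sintering~\cite{scherer}, the glass consists of strands that meet at junctions of negligible volume.

Each strand is a slender thread of circular section~\cite{renardy,papa}. We label its material slices by a volume coordinate $m$, so that a slice of radius $r(m,t)$ has length $dm/(\pi r^2)$. The radial stress is $\sigma_{rr}=-\gamma/r$. The total axial force $F=\pi r^2\sigma_{zz}+2\pi\gamma r$ is uniform along the strand. A slice is thus driven to thicken by the stress
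\be
\sigma=\sigma_{rr}-\sigma_{zz}=\gamma\Big(\frac1r-\frac q{r^2}\Big),\qquad q=\frac F{\pi\gamma}.
\label{stress}
\ee
Slender threads buckle under compression, so $q\ge0$, and a strand with $q>0$ is straight. A strand breaks when its smallest radius falls to the particle size $a$. Both pieces then have a free end and $q=0$. Hence $r\ge a$ at all times.

Junctions either move so that the forces on them balance, or are held fixed. We call a network \emph{anchored} if its junctions are fixed and its strands are initially straight. We assume only that $q(t)$ is locally bounded and that junction positions are absolutely continuous in time.

\subsection{Flow and aging of the glass}

A slice contracts axially at the rate $\psi(t)f(\sigma/\sigma_T)$. The main example is activated flow~\cite{eyring}, for which $f=\sinh$ and $\sigma_T=T/v$, with $v$ an activation volume.

More generally, we allow any odd, increasing, continuously differentiable $f$ with $f'(0)=1$ whose local exponent $n(x)=xf'(x)/f(x)$ satisfies, for $x>0$,
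\be
\begin{gathered}
n\ \text{is nondecreasing},\quad n/x\ \text{is nonincreasing},\\
n(x)\le x\coth x .
\end{gathered}
\label{class}
\ee
This class includes linear flow, and smooth crossovers to power-law shear thinning. It implies $1\le n\le1+x$ and $x\le f(x)\le\sinh x$.

Aging enters through $\psi(t)$, which sets the linear viscosity $\eta=\sigma_T/(3\psi)$ and the creep compliance
\be
J(t)=\int_0^t\frac{dt'}{3\eta(t')} .
\ee
This is the viscous strain per unit stress of a bulk sample under a small uniaxial load. We leave $\psi>0$ arbitrary, but have in mind
\be
\psi=\frac{\kappa}{t+t_0},\qquad t_0=\frac\kappa\nu\,e^{E/T}.
\label{aging}
\ee
Here $E$ is the barrier for flow just after the quench, $\nu$ is an attempt frequency and $\kappa$ is a constant. Equation~(\ref{aging}) describes a viscosity that grows linearly with age, as measured in metallic glasses and explained by the pairwise annihilation of flow defects~\cite{taub}.

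Following the reduced-time idea~\cite{scherer,struik}, we introduce the lengths $s=\gamma J(t)/2$ and $\ell=\gamma/\sigma_T$. In units where $\ell=1$, volume conservation gives
\be
\frac{dr}{ds}=r f(x),\qquad x=\frac1r-\frac{q(s)}{r^2}.
\label{eom}
\ee
All slices of a strand obey the same first-order equation, so their radii never cross. We write $r_{\min}(s)$ for the thinnest slice, which we call the neck. We write $r_0(m)$ for the initial profile, assumed continuous, and $r_->a$ and $r_+$ for its extreme values.

\subsection{Domain size}

As in Ref.~\cite{tbk}, the domain size $L$ is the mean chord length of the gas. For isotropically sampled chords it equals four times the gas volume divided by the interface area~\cite{torquato}. A slice has area $2\,dm/r$, so
\be
L=\frac{2(1-\phi)}{\phi\,S},\qquad S=\av{1/r},
\label{Ldef}
\ee
where $\av{\cdots}$ is the average over the volume of the glass.

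A perfectly uniform anchored cylinder never evolves, so a lower bound on $L$ requires some initial irregularity. We assume that
\be
\big\langle\,|\ln(r_0-r_-)|\,\big\rangle<\infty .
\label{irregular}
\ee
Any smooth profile with nondegenerate minima qualifies.

\section{Overview of results}
\label{overview}

\subsection{Growth law for an arbitrary network}

Define
\be
L_J(t)=\frac{1-\phi}{\phi}\,\gamma J(t).
\ee
For every network, every sequence of ruptures and all $t>0$, we show that
\begin{gather}
L\le L_J+\frac{2(1-\phi)}{\phi}\big(\av{r_0}+\ell\big),\label{R1}\\
\int_0^{J(t)}\frac{L_J}{L}\,\frac{dJ'}{J'}\le2\ln\Big(1+\frac{\gamma J}{4a}\Big)+K,\label{R2}\\
L\ge\frac{L_J}{2\ln(1+\gamma J/4a)+K}.\label{R3}
\end{gather}
The constant $K$ is given below Eq.~(\ref{lower}). It involves only $a$, the flow law and an average over the initial profiles, and not the topology or size of the network.

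If $J\to\infty$, the average of $L_J/L$ over $\ln J$ is thus asymptotically between 1 and 2. For anchored networks we show that $L/L_J\to1$. With the aging law (\ref{aging}),
\be
L_J=\frac{1-\phi}{\phi}\,\frac{\gamma}{3\,d\eta/dt}\,\ln\Big(1+\frac t{t_0}\Big).
\label{loglaw}
\ee
Growth is then never faster than $\ln t$ and never slower than $\ln t/\ln\ln t$.

\subsection{Deep quenches}

Take activated flow with Eq.~(\ref{aging}), and let $T\to0$ at fixed $u=T\ln\nu t<E$. This regime precedes the aging regime $t\gg t_0$. In an anchored network each strand stays frozen until a rupture time $t_b$, with $T\ln\nu t_b\to B$ and
\be
\begin{gathered}
B=E-\frac{\gamma v}{r_-}\,\frac{z-1}{z^2+1},\\
z=\min\big(r_+/r_-,\,1+\sqrt2\big).
\end{gathered}
\label{barrier}
\ee
For $u$ different from all the barriers $B$, the domain size converges to Eq.~(\ref{Ldef}) with $S=\av{1/r_\infty}$, where
\be
r_\infty=\begin{cases}r_0,&u<B,\\ \max(r_0,r_*),&u>B,\end{cases}
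\quad r_*=\frac{\gamma v}{E-u}.
\label{master}
\ee

\section{Analysis of a single strand}
\label{strand}

In this section $\ell=1$, $X=1/r$, and $q(s)\ge0$ is arbitrary. We bound the radius of a slice from above, and then from below.

\subsection{Free retraction}

Let
\be
\tau(r)=\int_0^r\frac{dr'}{r'f(1/r')} .
\ee
Since $x\le X$, Eq.~(\ref{eom}) gives $d\tau/ds=f(x)/f(X)\le1$. Therefore
\be
r\le R(s),\qquad \tau(R)=\tau(r_0)+s,
\label{upper}
\ee
with equality if $q=0$. No slice thickens faster than it would in a broken strand.

The bounds $X\le f(X)\le\sinh X$ and $X/\sinh X\ge1-X^2/6$ give $0\le1-\tau'\le\min[1,1/(6r^2)]$. The right-hand side integrates to $2/\sqrt6<1$, so
\be
r_0+s\le R(s)\le r_0+s+1 .
\label{Rbounds}
\ee

\subsection{Comparing a slice with the neck}

Comparing two sections that carry the same force is a classical device in necking theory~\cite{hart}. For linear flow Eq.~(\ref{eom}) reads $dr/ds=1-q/r$, and the force cancels from the difference of areas:
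\be
\frac d{ds}\big(r^2-r_{\min}^2\big)=2(r-r_{\min})\ge\frac{r^2-r_{\min}^2}{r}.
\label{linear}
\ee
A slice that stays thin would see this difference grow exponentially. That is impossible, because the difference is smaller than $r^2$.

For nonlinear flow the force does not cancel. The inequality nevertheless survives if the area is replaced by
\be
h(r)=\int_0^r\frac{dr'}{f(1/r')} .
\ee
We have $dh/ds=W(r,q)\equiv rf(x)/f(X)$. Using $\partial_rx=X(X-2x)$, we find $\partial_rW=\Lambda\,h'(r)$, with
\be
\Lambda=f'(x)(X-2x)+[1+n(X)]f(x).
\ee
The key estimate is that, for every $x\le X$,
\be
\Lambda\ge\frac X{n(X)}\ge\frac1{r+1}.
\label{key}
\ee
The second inequality is $n(X)\le1+X$. To prove the first, note that $\Lambda=X$ at $x=0$. For $0<x\le X$, using $1\le n(x)\le n(X)$,
\begin{align}
\Lambda&=f(x)\Big[n(x)\Big(\frac Xx-1\Big)+1+n(X)-n(x)\Big]\nonumber\\
&\ge f(x)\,X/x\ge X .
\end{align}
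For $x=-y<0$,
\be
\Lambda=f(y)\Big[n(y)\Big(\frac Xy+2\Big)-1-n(X)\Big].
\ee
We use $f(y)\ge y$ and distinguish three cases.
\begin{enumerate}
\item If $y\ge X$, then $n(y)\ge n(X)\ge1$. The bracket is at least $X/y$, so $\Lambda\ge X$.
\item If $X/n(X)\le y\le X$, then $n(y)X/y\ge n(X)$ by Eq.~(\ref{class}). The bracket is at least 1, so $\Lambda\ge y\ge X/n(X)$.
\item If $y<X/n(X)$, the bracket is at least $X/y+1-n(X)>0$. Hence $\Lambda\ge X-y[n(X)-1]\ge X/n(X)$.
\end{enumerate}
This proves Eq.~(\ref{key}).

Now let $D=h(r)-h(r_{\min})$. Integrating $\partial_rW$ from $r_{\min}$ to $r$ gives
\be
\frac{dD}{ds}\ge\frac D{r+1},
\label{gap}
\ee
whatever the tension. This remains true after rupture, since both pieces then have the same $q=0$.

\subsection{A lower bound on thickening}

For a slice with $r_0>r_-$, define $\rho(s)$ and $b=\rho(0)$ by
\be
h(\rho)=[h(r_0)-h(r_-)]\exp\int_0^s\frac{ds'}{r+1}.
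\label{rho}
\ee
By Eq.~(\ref{gap}), $h(\rho)\le D\le h(r)$. Hence
\be
b\le\rho(s)\le r(s).
\label{floor}
\ee

We need bounds on $h/h'$. The quantity $d\ln h'/dr=n(X)/r$ lies between $1/r$ and $1/r+1/r^2$. So for $w\le r$,
\be
\frac wr\,e^{1/r-1/w}\le\frac{h'(w)}{h'(r)}\le\frac wr .
\ee
The derivative of $w^3e^{-1/w}/(2w+2)$ is smaller than $we^{-1/w}$. Integration over $0<w<r$ therefore gives
\be
\frac{r^2}{2(r+1)}\le\frac h{h'}\le\frac r2 .
\label{hh}
\ee

Equation~(\ref{rho}) says that $d\ln h(\rho)/ds=1/(r+1)$. With Eqs.~(\ref{floor}) and (\ref{hh}), this implies $0<d\rho/ds\le1/2$ and
\be
\frac1r=\Big(1+\frac1r\Big)\frac{d\ln h(\rho)}{ds}\le\frac2\rho\Big(1+\frac1\rho\Big)^2\frac{d\rho}{ds}.
\label{diff}
\ee
While $\rho<a$, we integrate the equality in Eq.~(\ref{diff}), using $r\ge a$. Afterwards we integrate the inequality from $c=\max(a,b)$ to at most $c+s/2$. This second part is at most $2\ln(1+s/2c)+4/c+1/c^2$. Since $c\ge a$,
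\be
\begin{gathered}
\int_0^s\frac{ds'}r\le2\ln\Big(1+\frac s{2a}\Big)+k,\\
k=\frac4a+\frac1{a^2}+\Big(1+\frac1a\Big)\ln\frac{h(c)}{h(b)} .
\end{gathered}
\label{lower}
\ee
We set $K=\av k$. It is finite by Eq.~(\ref{irregular}), because $h(b)\ge h'(a)(r_0-r_-)$.

\section{Temporal evolution}
\label{temporal}

We now average over the network, and then ask how far the resulting bounds can be improved.

\subsection{Growth of the domain size}

Jensen's inequality and Eqs.~(\ref{upper}) and (\ref{Rbounds}) give $1/S\le\av r\le\av{r_0}+s+1$. This is Eq.~(\ref{R1}). Since $L_J/L=sS$, the average of Eq.~(\ref{lower}) is Eq.~(\ref{R2}).

To obtain Eq.~(\ref{R3}), we show that the interface area never increases. Let $l_e=\int dm/(\pi r^2)$ be the length of strand $e$. When $F_e>0$, it equals the distance between the two junctions. In a fixed box, $\sum_eF_e\,dl_e/ds$ is thus, up to sign, the power of the net forces on the junctions. It vanishes, because each junction is either balanced or fixed.

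By Eq.~(\ref{eom}), this identity reads $\av{qX^2f(x)}=0$. Writing $X=x+qX^2$, we obtain
\be
\frac{dS}{ds}=-\av{Xf(x)}=-\av{xf(x)}\le0 .
\ee
Hence $sS(s)\le\int_0^sS\,ds'$, and Eq.~(\ref{R3}) follows from Eq.~(\ref{R2}).

\subsection{Rupture cannot be avoided}

Inserting $r+1\le r_0+s+2$ into Eq.~(\ref{rho}) gives
\be
h(r)\ge[h(r_0)-h(r_-)]\Big(1+\frac s{r_0+2}\Big).
\ee
Almost every slice therefore thickens without bound as $s\to\infty$. Since $r\ge a$, dominated convergence shows that the length of the strand tends to zero.

A strand whose ends stay a finite distance apart must then break at a finite value of $s$. This value is bounded in terms of that distance and the initial profile. After rupture $r=s+O(1)$, by Eq.~(\ref{Rbounds}). In an anchored network all strands break, and so $L/L_J\to1$.

\subsection{Sharpness of the bounds}

The last result shows that the amplitude in Eq.~(\ref{R1}) is attained.

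The factor 2 in Eq.~(\ref{lower}) cannot be reduced if the tension is arbitrary. Choose $q(s)$ such that $dr_{\min}/ds=1/2$. Since $f(x)=x+O(x^3)$, this requires $q=r_{\min}/2+O(1/r_{\min})$. The ratio $\zeta=r/r_{\min}\ge1$ then obeys
\be
r_{\min}\frac{d\zeta}{ds}=-\frac{(\zeta-1)^2}{2\zeta}+O(r_{\min}^{-2}).
\ee
The integral $\int ds/r_{\min}$ diverges, while $\int ds/r_{\min}^3$ converges. So $\zeta\to1$, and every slice has $r\simeq s/2$. We do not claim that a closed network realizes this history.

The logarithm in Eq.~(\ref{R3}) is also necessary. Take a strand with fixed ends and enough slack to become taut only at $s_1\gg1$. At that moment its radii are $s_1+O(1)$. Afterwards $\av{r^{-2}}$ is constant, and $q$ lies between the extreme radii.

While the spread of radii is $o(s_1)$, we have $x=o(1/s_1)$ and
\be
\partial_r[rf(x)]=f(x)+f'(x)(X-2x)=\frac{1+o(1)}{s_1}.
\ee
The spread thus remains $o(s_1)$ up to $s=(1-\epsilon)s_1\ln s_1$, for any fixed $0<\epsilon<1$. At that time $L_J/L\simeq(1-\epsilon)\ln s$, although $K$ does not depend on $s_1$. Equation~(\ref{R3}) is therefore optimal within a factor of 2.

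\section{Intermittent dynamics at low temperatures}
\label{lowT}

We now take $f=\sinh$ and restore physical units, with $\beta=v/T$ and $\ell=\gamma\beta$. In terms of $\xi=s/\ell$, the equation of motion is $d\ln r/d\xi=\sinh\beta\sigma$. At fixed $u<E$, Eq.~(\ref{aging}) gives $T\ln\xi\to u-E$ as $T\to0$.

\subsection{Arrest and localization}

For activated flow $\tau=\int_{\ell/r}^\infty dX/(X\sinh X)$, so $T\ln\tau\to-\gamma v/r$. Equation~(\ref{upper}) then yields
\be
R\to\max(r_0,r_*).
\label{Rlimit}
\ee
This bounds the radii in any network. At fixed $t$ we have $u\to0$, and no slice thickens beyond $\gamma v/E$. This is the capillary length of a solid with yield stress $E/v$, familiar from viscoplastic filaments~\cite{balmforth}.

Thinning is restricted much more strongly. For $\ell=1$ and $w\le r$ we have $h'(w)/h'(r)\le e^{1/r-1/w}$, and hence $h/h'\le r^2$. It follows that $\ln[h(r_2)/h(r_1)]\ge1/r_1-1/r_2$ whenever $r_2\ge r_1$. We apply this to the pairs $(b,r_0)$ and $(r_-,r_0)$, and use $r\ge b$. In physical units,
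\be
\frac\ell r-\frac\ell{r_0}\le-\ln\Big[1-e^{-\ell(1/r_--1/r_0)}\Big].
\label{local}
\ee
Only slices whose initial radius is within $O(T)$ of the neck can thin appreciably below that radius. This holds at all times and in any network.

\subsection{The barrier for breaking a neck}

Consider an anchored strand of volume $M$. Its length is constant until it breaks, so
\be
\int r^{-2}\sinh(\beta\sigma)\,dm=0 .
\label{balance}
\ee
This has two consequences. First, $q$ lies between the extreme radii. Second, $q$ minimizes the convex function $G(q)=\int\cosh(\beta\sigma)\,dm$.

The relevant stress is
\be
\sigma_0=\min_q\ \max_{r_-\le r\le r_+}|\sigma(r,q)| .
\ee
By Eq.~(\ref{stress}), the tensile stress $-\sigma$ is largest at $r_-$ and increases with $q$. The compressive stress is largest at $\min(r_+,2q)$ and decreases with $q$. The minimum occurs where the two are equal.

If $r_+\le(1+\sqrt2)r_-$, this gives $\sigma_0=\gamma(r_+-r_-)/(r_+^2+r_-^2)$. Otherwise $2q=(1+\sqrt2)r_-$ and $\sigma_0=\gamma(\sqrt2-1)/(2r_-)$. In both cases Eq.~(\ref{barrier}) reads $B=E-v\sigma_0$.

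Fix $0<\epsilon<\sigma_0/2$ and set $\xi_\pm=e^{-\beta(\sigma_0\mp\epsilon)}$. We show that, for small $T$, the strand is frozen up to $\xi_-$ and broken before $\xi_+$.

For $\xi\le\xi_+$, Eq.~(\ref{Rlimit}) confines the radii, and hence $q$, to an interval independent of $T$. On it, $|\partial_r\sigma|\le C$ for some constant $C$. Choose $\delta<r_--a$ with $4C\delta<\epsilon$. By uniform continuity, the slices whose initial radius is within $\delta$ of that of any given slice have a volume of at least some $M_\delta>0$.

\emph{The strand is frozen up to $\xi_-$.} Suppose that $|r-r_0|\le\delta$ for all slices, and let $\sigma_{\max}$ be the largest value of $|\sigma|$. Evaluating $G$ at the optimal $q$ in the definition of $\sigma_0$ gives
\be
G\le M\cosh\beta(\sigma_0+C\delta).
\ee
A volume $M_\delta$ of slices has radii within $3\delta$ of the most stressed one. So either $\sigma_{\max}\le3C\delta$, or
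\be
G\ge M_\delta\cosh\beta(\sigma_{\max}-3C\delta).
\ee
In both cases $\sigma_{\max}\le\sigma_0+4C\delta+O(T)$. The change of $\ln r$ up to $\xi_-$ is then exponentially small in $1/T$. By continuity the supposition holds up to $\xi_-$, and the strand is intact.

\emph{The strand breaks before $\xi_+$.} By Eq.~(\ref{local}) and $r\ge a$, the integral of the positive part of $r^{-2}-r_0^{-2}$ tends to zero as $T\to0$, uniformly in time. The length is constant, so the same is true of the negative part. Until rupture, therefore,
\be
\int|r^{-2}-r_0^{-2}|\,dm\to0\quad\text{uniformly in time}.
\label{measure}
\ee

Whatever the value of $q$, some slice has $|\sigma(r_0,q)|\ge\sigma_0$. By Eq.~(\ref{measure}), a volume of at least $M_\delta/2$ then has $|\sigma|\ge\sigma_0-2C\delta$. Consequently
\be
\int r^{-2}|\sinh\beta\sigma|\,dm\ge c_1\sinh\beta(\sigma_0-2C\delta),
\ee
with $c_1>0$ independent of $T$. By Eq.~(\ref{balance}), half of this integral comes from stretching slices. Among these the neck has the largest tensile stress, $\sigma_{\rm n}$, so that half is at most $Ma^{-2}\sinh\beta\sigma_{\rm n}$. Hence $\sigma_{\rm n}\ge\sigma_0-2C\delta-O(T)$.

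The neck therefore reaches the radius $a$ after an interval of $\xi$ that is at most
\be
\frac{\ln(r_-/a)}{\sinh\beta[\sigma_0-2C\delta-O(T)]}\ll\xi_+ .
\ee
Since $\epsilon$ is arbitrary, $T\ln\nu t_b\to E-v\sigma_0$, which proves Eq.~(\ref{barrier}).

\subsection{Scaling with $T\ln t$}

For $u<B$ the strand has its initial profile. For $u>B$ it has been retracting freely for almost all of the elapsed time. By Eq.~(\ref{measure}), it started to do so from a profile that converges to $r_0$ in measure. Equation~(\ref{Rlimit}) then gives Eq.~(\ref{master}).

Suppose that all strands have pronounced necks, $r_+\ge(1+\sqrt2)r_-$. A strand then survives only while $r_-\ge(\sqrt2-1)r_*/2$. Every slice, in broken and intact strands alike, thus obeys
\be
\max\Big(r_0,\frac{\sqrt2-1}2\,r_*\Big)\le r_\infty\le\max(r_0,r_*).
\ee

This solution has the features reported in Ref.~\cite{tbk}. Strands wait, break at a localized neck, and then relax slowly. Thin necks go first, and the barriers crossed at time $t$ have height $T\ln\nu t$. The area of a retracting slice is proportional to $E-T\ln\nu t$, so it decays logarithmically with a slope that vanishes with $T$.

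Our interpretation differs on one point. Reference~\cite{tbk} concluded that surface tension ceases to drive the coarsening at low temperature. Here it is the only driving force at every temperature, and the change of regime comes from the way the glass responds to it.

\section{Role of the assumptions}
\label{robust}

Several assumptions can be relaxed. We again set $\ell=1$.

\emph{Rejuvenation.} Flow can make a glass locally younger~\cite{coussot}. Let each slice have its own age $\theta$, with $\psi=\kappa/\theta$ and $0<\theta_{\min}\le\theta\le t+t_0$. Suppose that $d\theta/dt\ge1-g|f(x)|$ for a constant $g$, and put $\Phi=\tau(r)-g\ln r$. Then
\begin{multline}
\frac d{dt}\Big[\Phi-\frac\kappa2\ln\theta\Big]\\
\le\frac\kappa{2\theta}\Big[\frac{f(x)}{f(X)}+g|f(x)|-gf(x)-1\Big].
\end{multline}
Define $r_g$ by $f(1/r_g)=1/(2g)$. For $r\ge r_g$ the right-hand side is nonpositive for either sign of $x$. Integrate from the last time at which $r=r_g$, or from $t=0$ if there is none. For any slice with $r\ge r_g$,
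\be
\Phi(r)\le\Phi[\max(r_0,r_g)]+\frac\kappa2\ln\frac{t+t_0}{\theta_{\min}} .
\ee
Since $\Phi=r-g\ln r+O(1)$, the upper bound keeps the amplitude of Eq.~(\ref{loglaw}). We have not proved a lower bound in this case.

\emph{Elasticity.} For a Young's modulus $Y$, write $r=r_pe^{\sigma/2Y}$ with $d\ln r_p/ds=f(x)$. When $\sigma>0$ we have $r>r_p$, so $f(x)\le f(1/r_p)$ in all cases and $r_p$ obeys Eq.~(\ref{upper}). Moreover $r_p\ge re^{-\gamma/2Yr}\ge r-\gamma/2Y$. Elasticity thus only adds $1/Y$ to $J$ in Eq.~(\ref{R1}).

\emph{Compression.} For linear flow, Eq.~(\ref{linear}) holds for either sign of $q$, and so does the argument leading to Eq.~(\ref{lower}). For an upper bound it suffices that the sample as a whole is under tension, $\sum_eF_el_e\ge0$. Then $d\av{\ln r}/ds=S-\av{q/r^2}\le S$. Let $I=\int_0^sS\,ds'$ and $\bar r=e^{\av{\ln r_0}}$. Jensen's inequality gives $dI/ds\ge e^{-I}/\bar r$, so $I\ge\ln(1+s/\bar r)$. This is the averaged form of Eq.~(\ref{R1}).

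\emph{Remaining limitations.} The rheology of the bulk glass is an input. Equation~(\ref{eom}) applies only while strands are slender and do not touch, and it is approximate at necks and tips. The limits $s\to\infty$ and $T\to0$ must therefore be taken after the limit of slender strands. The bounds (\ref{R1})--(\ref{R3}) themselves require neither limit.

The structures of Ref.~\cite{tbk} approach the slender regime only at the lowest densities, and we have no bounds for thick domains. We have also omitted disorder within a strand, which can displace the neck~\cite{thijssen}. Finally, we have omitted evaporation and surface diffusion, which we expect to take over eventually at any $T>0$.

\section{Summary and conclusion}
\label{conclusion}

We have shown that the domain size of a network of slender glassy strands is tied from both sides to the creep compliance of the bulk glass. The bounds hold for any topology and any sequence of ruptures. An equilibrium liquid then coarsens linearly, and a glass whose viscosity grows linearly with age coarsens logarithmically, with the amplitude given by Eq.~(\ref{loglaw}). At low temperature and with fixed junctions, the rupture barriers and the whole curve $L(T\ln t)$ are explicit.

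These results suggest three tests in simulations of dilute gels. The first is to compare $L(t)$ with $(1-\phi)\gamma J(t)/\phi$, which has no adjustable parameter once $\gamma$ and $J$ have been measured separately. This would also distinguish a true logarithm from the weak power law $t^{1-\alpha}$ that our bounds give when $\eta\propto t^\alpha$ with $\alpha$ slightly below 1. The second is to look for a collapse of deep quenches as a function of $T\ln t$. The third is to compare the order in which necks break with Eq.~(\ref{barrier}).

\end{document}
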